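\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{On the two-thirds bound in Stein's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aharoni, Berger, Kotlar and Ziv \cite{abkz} proved by topological means
that when the edges of $K_{n,n}$ are colored with $n$ colors, each used
$n$ times, some matching of size at least $\frac23n-\frac12$ is rainbow.
We give a one-page elementary proof, valid for every $n$. A few more
lines give the bound $\frac34n-\sqrt n$.
\end{abstract}

\section{Introduction}

An \emph{equi-$n$-square} is an $n\times n$ array filled with $n$
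symbols, each occurring $n$ times. It is a \emph{Latin square} if no
symbol is repeated in a row or in a column. A set of cells no two of
which share a row, a column or a symbol is a \emph{partial transversal}.
Brualdi and Stein conjectured that Latin squares of order $n$ have
partial transversals of size $n-1$, and Montgomery \cite{montgomery}
proved this for large $n$. Stein \cite{stein} also suggested that the
Latin condition is not needed:

\begin{conjecture}\label{steinconj}
Every equi-$n$-square has a partial transversal of size $n-1$.
\end{conjecture}

Pokrovskiy and Sudakov \cite{ps} disproved this, leaving the question of
what size can be guaranteed. Stein obtained about $(1-\frac1e)n$ by
averaging over permutations. Aharoni, Berger, Kotlar and Ziv \cite{abkz}
obtained $\frac23n-\frac12$, for all $n$. For large $n$ more is known:
Anastos and Morris \cite{am} reached $(\frac34-o(1))n$, and Chakraborti,
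Christoph, Hunter, Montgomery and Petrov \cite{cchmp} reached
$n-n^{1-\Omega(1)}$ by a considerably longer probabilistic argument.

In this note we derive the bound $\frac23n-\frac12$, for all $n$, from
one exchange of edges and the pigeonhole principle. No earlier result is
used, and no small cases need to be checked.

\section{Rainbow matchings with bounded color classes}

Regard the rows and the columns of an array as the two sides of
$K_{n,n}$, and the symbols as colors of the edges. A partial transversal
is then a \emph{rainbow matching}, that is, a matching whose edges have
distinct colors. It need not use all the colors.

The proof in \cite{abkz} has three ingredients: a topological version of
Hall's theorem, Meshulam's lower bound on the connectivity of
independence complexes, and a case analysis of the associated game, which
bounds the connectivity of the matching complex of every subgraph of
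$K_{n,n}$. We bypass all three. (In particular, we do not reprove the
connectivity bound.)

The earlier argument closest to ours is the elementary proof of the
following result of Anastos and Morris \cite{am}.

\begin{theorem}\label{amthm}
Let $\varepsilon>0$ and $0<\beta\le1$, and let $n$ be sufficiently
large. If each color appears on at most $\beta n$ edges of $K_{n,n}$,
then there is a rainbow matching of size at least
$(1-\frac\beta4-\varepsilon)n$.
\end{theorem}

They build switchings in layers, bound the sizes of these switchings and
the number of pairs that interfere with each other, and then compare the
number of cells in a subarray with the number that a given set of colors
can fill. The interference is negligible only for large $n$. We use the
same comparison, but an extremal choice relieves us of constructing any
switchings. The device that replaces them, removing vertices that are
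covered by all optimal matchings, is borrowed from the theory of
uncolored matchings. It is familiar from the Gallai--Edmonds theory
\cite{lp} and from Rizzi's proof of K\H{o}nig's theorem \cite{rizzi}.

\section{A combinatorial tool}

\begin{notation}
Fix an edge coloring $c$ of $K_{n,n}$ in which each color appears at most
$k$ times. Let $P,Q$ be the sides of $K_{n,n}$, let $t$ be the largest
size of a rainbow matching, and let $d=n-t$. For a set $S$ of colors, an
\emph{$S$-matching} is a rainbow matching whose set of colors is exactly
$S$.
\end{notation}

Let $s,a\ge0$ be integers. An \emph{$(s,a)$-trap} is a pair $(G,S)$,
where $G$ is the complete bipartite graph between sets $X\subseteq P$ and
$Y\subseteq Q$, and $S$ is a set of colors, such that:
\begin{enumerate}
\item[(i)] $|S|=s$, \ $|X|=s+a$ \ and \ $|Y|=s+d$;
\item[(ii)] $G$ contains an $S$-matching, but contains no
$(S\cup\{\tau\})$-matching for any color $\tau\notin S$.
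\end{enumerate}
For example, $K_{n,n}$ and the color set of a largest rainbow matching
form a $(t,d)$-trap. A vertex of $G$ is \emph{essential} in the trap if
every $S$-matching in $G$ covers it.

\begin{observation}\label{peel}
Let $(G,S)$ be an $(s,a)$-trap and let $M$ be an $S$-matching in $G$. If
$F\subseteq M$ and every edge of $F$ has an essential end, then
$(G-V(F),\,S\setminus c(F))$ is an $(s-|F|,a)$-trap.
\end{observation}

\begin{proof}
Put $S'=S\setminus c(F)$. Condition (i) is clear, and $M\setminus F$ is
an $S'$-matching in $G-V(F)$. Suppose that $G-V(F)$ contains an
$(S'\cup\{\tau\})$-matching $N$, where $\tau\notin S'$. If
$\tau\notin S$, then $N\cup F$ is an $(S\cup\{\tau\})$-matching in $G$,
contrary to (ii). So $\tau=c(f)$ for some $f\in F$. But then
$N\cup(F\setminus\{f\})$ is an $S$-matching in $G$ that misses both ends
of $f$, although one of them is essential.
\end{proof}

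Our aim is the theorem of \cite{abkz}:

\begin{theorem}\label{main}
If each color appears on at most $n$ edges of $K_{n,n}$, then there is a
rainbow matching of size at least $\frac23n-\frac12$.
\end{theorem}

It comes from three applications of the following lemma.

\begin{lemma}\label{descent}
If $a\ge1$ and there is an $(s,a)$-trap, then there is an
$(s',a-1)$-trap with
\begin{equation}\label{step}
s'\le\frac{s}{s+a}\,k-d .
\end{equation}
\end{lemma}

Applying the lemma more often gives Theorem \ref{amthm} with an explicit
error term (though not the polynomial-time algorithm that \cite{am} also
provides):

\begin{theorem}\label{quarter}
If each color appears on at most $k$ edges of $K_{n,n}$, then there is a
rainbow matching of size at least $n-\frac k4-\sqrt n$.
\end{theorem}

\section{Proof of Lemma \ref{descent} and Theorem \ref{main}}

\begin{proof}[Proof of Lemma \ref{descent}]
The right side of \eqref{step} increases with $s$, so we may assume that,
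for the given $a$, the number $s$ is the least for which an $(s,a)$-trap
exists. Let $(G,S)$ be such a trap, with sides $X,Y$. It has no essential
vertex, since otherwise Observation \ref{peel}, with $F$ a single edge,
would give an $(s-1,a)$-trap.

At most $sk$ edges have their color in $S$. Hence for some $x\in X$ the
set
\[
Y'=\{y\in Y: c(xy)\in S\}
\]
has size at most $\frac{sk}{s+a}$. As $x$ is not essential, $G-x$
contains an $S$-matching $M$, and so $(G-x,S)$ is an $(s,a-1)$-trap.

In this new trap every $y\in Y\setminus Y'$ is essential: an $S$-matching
in $G-x$ that missed $y$ could be extended in $G$ by the edge $xy$, whose
color is not in $S$. Apply Observation \ref{peel} to $(G-x,S)$, taking
for $F$ the edges of $M$ that meet $Y\setminus Y'$. The result is an
$(s',a-1)$-trap whose side in $Q$ is $Y'$. Thus
$s'+d=|Y'|\le\frac{sk}{s+a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
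Take $k=n$, and suppose that $t<\frac23n-\frac12$. Since $n=t+d$, this
says that $t<2d-\frac32$. Therefore
\[
t\le 2d-2 \qquad\text{and}\qquad n\le 3d-2 .
\]
In particular $d\ge1$. Lemma \ref{descent}, applied to a $(t,d)$-trap,
gives an $(s_1,d-1)$-trap with
\[
s_1\le t-d\le d-2 .
\]
So $d-1>s_1\ge0$, whence $\frac{s_1}{s_1+d-1}<\frac12$. A second
application gives an $(s_2,d-2)$-trap with
\[
s_2<\frac n2-d\le\frac{d-2}2 .
\]
So $d-2>2s_2\ge0$, whence $\frac{s_2}{s_2+d-2}<\frac13$. A third
application gives an $(s_3,d-3)$-trap with
\[
s_3<\frac n3-d<0 .
\]
This is impossible, since $s_3$ is the size of a set.
\end{proof}

\section{Proof of Theorem \ref{quarter}}

Put $\delta=d-\frac k4$. We have to show that $\delta\le\sqrt n$, so we
may assume that $\delta>0$. Starting from $u_d=t$, Lemma \ref{descent}
gives $(u_a,a)$-traps for $a=d,d-1,\ldots,0$, with
\[
0\le u_{a-1}\le k-\frac{ka}{u_a+a}-d \qquad (1\le a\le d).
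\]
In particular $d\le k$. For each integer $a$ with $\frac k4\le a\le d$,
the inequality of arithmetic and geometric means yields
\[
u_a-u_{a-1}\ \ge\ d-k-a+(u_a+a)+\frac{ka}{u_a+a}
\ \ge\ d-\bigl(\sqrt k-\sqrt a\,\bigr)^2\ \ge\ \delta .
\]
There are more than $\delta$ such integers $a$. Summing over them, we
obtain $\delta^2\le u_d=t\le n$. \qed

\begin{thebibliography}{9}

\bibitem{abkz}
R. Aharoni, E. Berger, D. Kotlar and R. Ziv, On a conjecture of Stein,
\emph{Abh. Math. Semin. Univ. Hambg.} \textbf{87} (2017), 203--211.

\bibitem{am}
M. Anastos and P. Morris, A note on finding large transversals
efficiently, arXiv:2412.05891.

\bibitem{cchmp}
D. Chakraborti, M. Christoph, Z. Hunter, R. Montgomery and T. Petrov,
Almost-full transversals in equi-$n$-squares, arXiv:2412.07733.

\bibitem{lp}
L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, North-Holland,
Amsterdam, 1986.

\bibitem{montgomery}
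R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large
even $n$, arXiv:2310.19779.

\bibitem{ps}
A. Pokrovskiy and B. Sudakov, A counterexample to Stein's
equi-$n$-square conjecture, \emph{Proc. Amer. Math. Soc.} \textbf{147}
(2019), 2281--2287.

\bibitem{rizzi}
R. Rizzi, A short proof of K\H{o}nig's matching theorem,
\emph{J. Graph Theory} \textbf{33} (2000), 138--139.

\bibitem{stein}
S. K. Stein, Transversals of Latin squares and their generalizations,
\emph{Pacific J. Math.} \textbf{59} (1975), 567--575.

\end{thebibliography}

\end{document}
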